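# Special Lagrangian cycles that are not homologous to smooth Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compact simply connected Calabi–Yau fourfold with holonomy SU(4), and a special Lagrangian in it with a single conical singularity, whose homology class contains no immersed Lagrangian submanifold. This special Lagrangian is therefore not a limit of smooth ones, however the Calabi–Yau structure is varied. Four is the lowest dimension in which a special Lagrangian with conical singularities can behave in this way.

We also solve the Lagrangian filling problem for all regular special Lagrangian cones in $\mathbb C^4$. The only obstruction is a signature defect modulo 3. Computing it gives infinitely many explicit cones in $\mathbb C^4$ that are not limits of smooth special Lagrangians.

## 1 Introduction

A Calabi–Yau $n$-fold $M$ carries a Ricci-flat Kähler form $\omega$ and a parallel holomorphic volume form $\Omega$. The submanifolds calibrated by $\operatorname{Re}\Omega$ are the special Lagrangian (SL) submanifolds of Harvey and Lawson [HL]. They minimize volume in their homology classes, and the natural compactness theorems hold only when singular SL cycles are allowed. It is thus a basic problem to decide which singular SL cycles are limits of smooth ones. The best understood singular cycles are the *SL conifolds*, whose singularities are isolated and modelled on cones. Joyce [J1, J2, J3] developed their deformation and gluing theory.

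Haskins and Pacini [HP] showed that local models for a smoothing need not exist. They found an SL cone in $\mathbb C^6$ whose link bounds no manifold, and further cones with no asymptotically conical SL smoothing of decay rate $\lambda\le0$. In the other direction, they proved that in dimensions 2 and 3 every SL conifold can be desingularized as an immersed Lagrangian. Their negative results concern cones in flat space. They leave open the following questions.

1. What is the lowest dimension in which topology prevents the smoothing of an SL cone?
2. Can a compact Calabi–Yau manifold contain an SL cycle that is not a limit of smooth SL submanifolds, even if the Calabi–Yau structure is allowed to move?
3. If a homology class contains an SL cycle, must it contain a smooth Lagrangian?

Question 3 asks for the weakest form of smoothability. The smooth representative may be immersed, need not be special, and may lie far from the given cycle.

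Our main result, Theorem 5.2, answers Question 3 negatively, and so answers Question 2 positively. *There is a compact simply connected Calabi–Yau fourfold $Y$ with holonomy $\mathrm{SU}(4)$, and an SL conifold in $Y$ with exactly one singular point, whose homology class is not represented by a Lagrangian immersion for any symplectic form on $Y$.* Products with tori give such classes in every dimension $n\ge4$.

The answer to Question 1 is four. To a Lagrangian cone $C\subset\mathbb C^4$ we attach an integer $\delta(C)$. A connected 4-manifold bounded by the link of an SL cone $C$ is the domain of a Lagrangian filling exactly when its signature is $\delta(C)/3$ (Theorem 2.3). For the cone over a Legendrian curve of genus $g$ and degree $d$ in $\mathbb{CP}^3$ we find $\delta=1-4g-d$. This gives infinitely many SL cones in $\mathbb C^4$ that are not limits of smooth SL submanifolds. No assumption of decay, exactness or embeddedness is made on the smoothings.

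The simplest of these cones lies over the twisted cubic. It occurs as the only singularity of a complex Lagrangian surface $W$ in the generalized Kummer fourfold $X$. This already gives an example with holonomy $\mathrm{Sp}(2)$, in which $W$ is the only SL cycle in its class (Theorem 3.3). To reach holonomy $\mathrm{SU}(4)$ we divide $X$ by an involution that moves $W$ off itself, and resolve the quotient. The metric near $W$ then changes, and $W$ has to be deformed. The difficulty is that its tangent cone is unstable, so the deformation problem is obstructed. We use one symmetry of $X$ to identify the cone exactly, and a group of order six to remove the obstruction.

Two questions remain open here. We do not decide whether every SL cone in $\mathbb C^3$ is a limit of smooth SL submanifolds. Also, our nonexistence statement holds for all Calabi–Yau structures on $Y$, but we construct the conifold only for a family of symmetric ones.

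The paper is arranged as follows. Section 2 treats cones. Section 3 studies the surface $W$ and its tangent cone. Section 4 proves the deformation result, and Section 5 constructs $Y$. Appendix A relates the results and methods to earlier work.

## 2 Nonsmoothable special Lagrangian singularities in $\mathbb C^4$

### 2.1 Special Lagrangian and complex Lagrangian geometry

All manifolds and Lagrangians are oriented. A Lagrangian $L$ in a Calabi–Yau manifold $(M,I,\omega,\Omega)$ is SL if $\Omega|_L=\mathrm{vol}_L$. An *SL current* is a locally integral current without boundary that is calibrated by $\operatorname{Re}\Omega$. It is an *SL cycle* if its support is compact. A *smooth* SL submanifold is a properly immersed one.

A cone is *regular* if its link in the unit sphere is a closed embedded submanifold. An *SL conifold* is a compact SL submanifold with finitely many singular points, near each of which it is a graph over a regular SL cone, of size $O(r^{\mu-1})$ for some $\mu>2$, with the corresponding bound on first derivatives [J1].

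On a hyperkähler manifold of real dimension 8, with complex structures $I,J,K$, we always put
$$\omega=\omega_I,\qquad \Omega=\tfrac12(\omega_J+i\omega_K)^2,\qquad \sigma=\omega_K+i\omega_I .$$
Then $(I,\omega,\Omega)$ is a Calabi–Yau structure and $\sigma$ is a $J$-holomorphic symplectic form. A $J$-complex surface on which $\sigma$ vanishes is called *complex Lagrangian*. On such a surface $\omega=0$ and $\Omega=\frac12\omega_J^2=\mathrm{vol}$. So it is SL with its complex orientation.

### 2.2 The signature defect of a Lagrangian cone

Let $C\subset\mathbb C^4$ be a regular Lagrangian cone with link $\Sigma$. Complexifying the inclusion of its tangent spaces in $\mathbb C^4$ gives a trivialization $\phi$ of $TC\otimes\mathbb C$.

A *filling* is a compact 4-manifold $N$ with boundary $\Sigma$, with a collar identified with the part of $C$ just inside the unit sphere. A *cap* is a compact 4-manifold $P$ with boundary $-\Sigma$, with a collar identified with the part just outside. Both exist, since every closed oriented 3-manifold bounds.

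The trivialization $\phi$ makes $TN\otimes\mathbb C$ into a bundle over $N/\Sigma$. Let $c(N)\in\mathbb Z$ be its second Chern number, and define $c(P)$ in the same way. These numbers depend only on the homotopy class of $\phi$. They are unchanged by adding trivial bundles, and vanish if $\phi$ extends.

**Lemma 2.1.** *For every filling $N$ and every cap $P$,*
$$c(N)+3\operatorname{sign}N=-c(P)-3\operatorname{sign}P .$$

*Proof.* The complexified tangent bundle of the closed manifold $N\cup P$ is trivialized along $\Sigma$, so its second Chern number is $c(N)+c(P)$. This number is $-p_1[N\cup P]$, which equals $-3\operatorname{sign}(N\cup P)$ by the signature theorem. The signature is additive under this gluing. ∎

**Definition 2.2.** The common value in Lemma 2.1, which depends on neither $N$ nor $P$, is the *signature defect* $\delta(C)$.

### 2.3 The Prescribed Boundary Problem in $\mathbb R^8$

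The Prescribed Boundary Problem of [HP] asks for a Lagrangian immersion of a given manifold that agrees with given data near the boundary. We use the relative Gromov–Lees $h$-principle ([EM]; see [HP, §4.3]). It concerns Lagrangian monomorphisms $TN\to\mathbb C^n$ which near $\partial N$ are the differential of an exact Lagrangian immersion. Every such monomorphism is homotopic, through Lagrangian monomorphisms fixed near $\partial N$, to the differential of an exact Lagrangian immersion.

**Theorem 2.3.** *Let $C\subset\mathbb C^4$ be a regular SL cone and $N$ a connected filling. There is a Lagrangian immersion $N\to\mathbb C^4$ agreeing with $C$ near $\partial N$ if and only if*
$$3\operatorname{sign}N=\delta(C).$$
*In that case the immersion can be chosen exact and with zero Maslov class. In particular, $C$ has a Lagrangian filling if and only if $3$ divides $\delta(C)$.*

*Proof.* The displayed equation says that $c(N)=0$. A Lagrangian immersion extends $\phi$ over $N$, so the condition is necessary, whether or not $N$ is connected.

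Conversely, extend the cone metric over $N$. Then $TN\otimes\mathbb C$ is an $\mathrm{SU}(4)$-bundle, and $\phi$ is special unitary because $C$ is SL. The group $\mathrm{SU}(4)$ is 2-connected. So the only obstruction to extending $\phi$ as a special unitary trivialization lies in $H^4(N,\Sigma;\pi_3\mathrm{SU}(4))=\mathbb Z$, and it is $\pm c(N)$. An extension restricts on $TN$ to a Lagrangian monomorphism with values in SL planes. Lagrangian cones are exact, so the $h$-principle applies. The resulting immersion has zero Maslov class because its differential is homotopic to this monomorphism.

Finally, connected sums with $\pm\mathbb{CP}^2$ give fillings of every signature. ∎

### 2.4 Cones over Legendrian curves

Give $\mathbb C^4$ its flat hyperkähler structure, and let $\mathbb{CP}^3$ be the space of $J$-complex lines. A smooth connected complex curve $Z\subset\mathbb{CP}^3$ is *Legendrian* if the cone $C_Z$ over it is complex Lagrangian. Then $C_Z$ is a regular SL cone.

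**Proposition 2.4.** *If $Z$ is Legendrian of genus $g$ and degree $d$, then $\delta(C_Z)=1-4g-d$.*

*Proof.* Compactify the total space of $\mathcal O(-1)|_Z$ to a ruled surface $\pi:R\to Z$, and let $Z_0$ be the zero section. The unit disc bundle $N$ is a filling, and the closure $P$ of its complement is a cap. We have $Z_0^2=-d$, $\operatorname{sign}P=1$ and $p_1[R]=0$.

The tangent plane of $C_Z$ is constant along each line of the cone. These planes therefore form a bundle $S\subset N\times\mathbb C^4$, with an exact sequence
$$0\to\pi^*\mathcal O(-1)\to S\to\pi^*(TZ\otimes\mathcal O(-1))\to0 .$$
The differential of the tautological map $N\to C_Z$ is a map $TN\to S$. It is an isomorphism from the vertical tangent bundle to $\pi^*\mathcal O(-1)$. On the quotient $\pi^*TZ$ it is multiplication by the tautological section, which vanishes simply along $Z_0$.

Use this map to glue $S$ to $TP$, obtaining a bundle $\bar S$ over $R$. Then $TR$ and $\bar S$ are extensions of $\pi^*TZ$ and $\pi^*TZ\otimes\mathcal O(Z_0)$, respectively, by the same line bundle. The class $p_1$ of a sum of complex line bundles is the sum of the squares of their Chern classes. With $h=c_1(\pi^*TZ)$ this gives
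$$p_1(\bar S)[R]=p_1[R]+(h+Z_0)^2-h^2=2(2-2g)-d .$$
The fibres of $S$ are Lagrangian for $\omega$. Hence $\bar S\otimes_{\mathbb R}\mathbb C$ has a trivialization over $N$ that restricts to $\phi$ on $\Sigma$. It follows that $c(P)=-p_1(\bar S)[R]$, and so $\delta(C_Z)=4-4g-d-3$. ∎

For a line the formula gives $\delta=0$, as it must for a plane.

**Example 2.5.** For $d\ge3$, the map $t\mapsto[1:t:t^{d-1}:t^d]$ embeds $\mathbb{CP}^1$ as a curve $Z_d$ of degree $d$. It is Legendrian for the form $(d-2)\,dw_0\wedge dw_3-d\,dw_1\wedge dw_2$, which a linear change of coordinates turns into $\sigma$. The link of $C_{Z_d}$ is a lens space with fundamental group $\mathbb Z/d$, and $\delta=1-d$. The curve $Z_3$ is a twisted cubic, with $\delta=-2$.

### 2.5 Nonsmoothability

The defect also rules out smoothings that only approximate the cone.

**Theorem 2.6.** *Let $C\subset\mathbb C^4$ be a regular SL cone with $3\nmid\delta(C)$, and let $k\ge0$. Let $W$ be an SL current in an open subset $U$ of a Calabi–Yau $(4+k)$-fold. Suppose that $C\times\mathbb R^k$, with multiplicity one, is a tangent cone of $W$ at some point of $U$.*

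*Then $W$ is not a limit, as a current in $U$, of smooth SL submanifolds. This remains true if they are allowed to be SL for Calabi–Yau structures that converge smoothly to the given one.*

*Proof.* Suppose otherwise. Rescaling and taking a diagonal sequence gives proper SL immersions $f_j$ of manifolds $L_j$ into a large ball in $\mathbb C^4\times\mathbb C^k$. They are SL for structures converging to the flat one, and they converge as currents to $C\times\mathbb R^k$.

Since they are calibrated, their volume measures converge too. By the monotonicity formula their images converge locally in the Hausdorff sense. By Allard's theorem [Al] the convergence is smooth and one-sheeted away from $\{0\}\times\mathbb R^k$.

Write $f_j=(z_j,w_j)$, and choose regular values $y_j\to0$ of $\operatorname{Re}w_j:L_j\to\mathbb R^k$. Put
$$N_j=\{\operatorname{Re}w_j=y_j,\ |z_j|\le1,\ |w_j|\le1\}.$$
For large $j$, Hausdorff convergence gives $|w_j|<\frac12$ on $N_j$. So $N_j$ is a compact oriented 4-manifold, whose boundary is a small smooth graph over $\Sigma\times\{0\}$.

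The differential of $\operatorname{Re}w_j$ gives a splitting $TL_j|_{N_j}=TN_j\oplus\mathbb R^k$. For large $j$ the immersion $f_j$ is totally real for the standard complex structure, so it trivializes $(TN_j\otimes\mathbb C)\oplus\mathbb C^k$. Along the boundary this trivialization is close to $\phi\oplus\mathrm{id}$. Hence $c(N_j)=0$ and $\delta(C)=3\operatorname{sign}N_j$, a contradiction. ∎

**Corollary 2.7.** *If $d\ge3$ and $d\not\equiv1\pmod 3$, the cone $C_{Z_d}\subset\mathbb C^4$ has no Lagrangian filling and is not a limit of smooth SL submanifolds near its vertex. It has no asymptotically conical SL smoothing of any rate.*

*Proof.* Apply Theorems 2.3 and 2.6. The rescalings of an asymptotically conical smoothing would converge to the cone. ∎

## 3 Special Lagrangian conifolds in generalized Kummer fourfolds

### 3.1 The defect and homology classes

On a compact fourfold the sum of the defects modulo 3 is determined by a homology class.

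**Lemma 3.1.**

1. *If $f:L\to M$ is a Lagrangian immersion of a closed 4-manifold in a symplectic 8-manifold, then $p_1(M)\cdot f_*[L]=6\operatorname{sign}L$.*
2. *Let $W$ be an SL conifold in a Calabi–Yau fourfold $M$, with cones $C_1,\dots,C_m$. Let $P$ be the complement in $W$ of small conical neighbourhoods of the singular points. Then*
$$c_2(M)\cdot[W]=-\sum_i\delta(C_i)-3\operatorname{sign}P .$$

*Proof.* For (1), use $f^*TM\cong TL\oplus TL$ and the signature theorem.

For (2), note that $TM|_P\cong TP\otimes\mathbb C$. Under this isomorphism, trivializations of $TM$ on small balls around the singular points correspond, up to homotopy, to the trivializations $\phi$. So $c_2(M)\cdot[W]=c(P)$. Now apply the argument of Lemma 2.1 to $P$ and a disjoint union of fillings of the links. ∎

A Calabi–Yau manifold has $p_1=-2c_2$. So a class whose pairing with $c_2$ is not divisible by 3 contains no Lagrangian immersion, for any symplectic form.

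### 3.2 The punctual Hilbert scheme

Let $A=V/\Lambda$ be an abelian surface, with complex structure $J$. The *generalized Kummer fourfold* $X$ is the space of length three subschemes of $A$ whose points sum to zero. By Beauville [Be], $X$ is simply connected, and a holomorphic 2-form on $A$ induces a holomorphic symplectic form $\sigma$ on $X$. Every Kähler class contains a unique Ricci-flat form $\omega_J$, with holonomy $\mathrm{Sp}(2)$. After $\sigma$ is multiplied by a positive constant, $\omega_J$ and $\sigma$ define a hyperkähler structure as in Section 2.1.

For each of the 81 points $\tau\in A$ with $3\tau=0$, let $W_\tau\subset X$ be the set of subschemes supported at $\tau$. These surfaces are disjoint. Each is isomorphic to the weighted projective plane $\mathbb P(1,1,3)$, and $W_\tau\cdot W_\tau=3$; see [Br] and [HT, §4]. They are rational, so $\sigma$ vanishes on them.

Put $W=W_0$. Its only singular point $p$ is the subscheme defined by the square of the maximal ideal at $0$. We need the following classical description of a neighbourhood of $p$.

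**Lemma 3.2.** *There is a holomorphic chart of $X$ centred at $p$, with values in $T=\operatorname{Sym}^3V\otimes\Lambda^2V^*$, in which $W$ is the cone $C$ of perfect cubes. Linear and antilinear automorphisms of $A$ act in this chart through their natural actions on $T$. The form $\sigma_p$ on $T=T_pX$ is $\mathrm{SL}(V)$-invariant.*

*Proof.* Near $p$, the space $X$ is the space of length three subschemes $\xi\subset V$ with barycentre zero. For $\xi$ near $p$, restriction of affine functions gives an isomorphism $\mathbb C\oplus V^*\to\mathcal O_\xi$. So $\xi$ amounts to a commutative algebra structure on $\mathbb C\oplus V^*$ in which multiplication by each element of $V^*$ has trace zero.

Such a structure is determined by the component $\operatorname{Sym}^2V^*\to V^*$ of its product. This component is an arbitrary element of the trace-free part $T$ of $\operatorname{Sym}^2V\otimes V^*$. The algebra is local exactly when the corresponding binary cubic is a cube, possibly zero [Mi]. The construction is natural in $V$, and $\sigma$ is induced by an $\mathrm{SL}(V)$-invariant form on $V$. ∎

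Thus $C$ is the cone over a Legendrian twisted cubic $Z$, which is naturally identified with $\mathbb P(V)$.

**Theorem 3.3.** *For every Kähler class on $X$, the surface $W$ is an SL conifold with one singular point, and $c_2(X)\cdot[W]=-1$. The class $[W]$ contains no Lagrangian immersion. For each $k\ge1$, the only SL cycle in the class $k[W]$ is $kW$.*

*Proof.* The surface $W$ is complex Lagrangian, hence SL. The complement of a conical neighbourhood of $p$ is the disc bundle of $\mathcal O(3)$ over $\mathbb{CP}^1$, which has signature 1. Proposition 2.4 and Lemma 3.1 give $c_2(X)\cdot[W]=2-3=-1$. This agrees with the algebraic computation in [HT, §4]. The second assertion follows from Lemma 3.1(1).

Let $S$ be an SL cycle in $k[W]$. Its mass is
$$\int_S\operatorname{Re}\Omega=k\operatorname{vol}(W)=\int_S\tfrac12\omega_J^2 .$$
So $S$ is calibrated by $\frac12\omega_J^2$, and by King's theorem [Ki] it is a positive combination of irreducible $J$-complex surfaces.

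Let $\eta$ be the pullback of a Fubini–Study form under the Hilbert–Chow map $X\to\operatorname{Sym}^3A\subset\mathbb{CP}^N$. Then $\int_S\eta\wedge\omega_J=k\int_W\eta\wedge\omega_J=0$. Since $\eta$ is semipositive, each component of $S$ is mapped to a point. The only two-dimensional fibres are the $W_\tau$, so $S=\sum m_\tau W_\tau$. Intersecting with each $W_\tau$ gives $S=kW$. ∎

### 3.3 A symmetric example

To deform $W$ we need the spectrum of its link. This depends on the Ricci-flat metric at $p$, which is not known explicitly. We now choose $A$ so that symmetry determines it.

Let $\zeta=e^{2\pi i/3}$ and $A=\mathbb C^2/\mathbb Z[\zeta]^2$, with coordinates $x_1,x_2$. Give $A$ the flat hyperkähler structure
$$\omega_I^A=\tfrac i2(dx_1\wedge d\bar x_1+dx_2\wedge d\bar x_2),\qquad \omega_J^A+i\omega_K^A=-i\,dx_1\wedge dx_2 .$$
The periods of $\omega_I^A$ and $\omega_J^A$ lie in $\frac{\sqrt3}2\mathbb Z$. In particular $(A,J)$ is an abelian surface. From now on $X$ is its generalized Kummer fourfold, with $\sigma$ induced by a positive multiple of $\omega_K^A+i\omega_I^A$.

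Put $t=(1-\zeta)^{-1}\in\mathbb C/\mathbb Z[\zeta]$. Then $t\neq0$, $3t=0$ and $\zeta t=t$. Consider the following isometries of $A$. The last column gives the signs by which they act on $(\omega^A_I,\omega^A_J,\omega^A_K)$.

| Map | Image of $(x_1,x_2)$ | Signs |
|---|---|---|
| $a$ | $(\zeta x_1,\zeta^{-1}x_2)$ | $(+,+,+)$ |
| $b$ | $(-x_1,x_2)$ | $(+,-,-)$ |
| $\kappa$ | $(-\bar x_2,\bar x_1)$ | $(-,-,+)$ |
| $\iota$ | $(x_1,t-x_2)$ | $(+,-,-)$ |

Each map is holomorphic or antiholomorphic for $J$, and preserves the set of triples with sum zero. So the finite group they generate acts on $X$.

Average a Kähler class of $(X,J)$ over this group, inserting a minus sign for the antiholomorphic elements. Let $\omega_J$ be the Ricci-flat form in the resulting Kähler class. By uniqueness, the group acts by isometries of $X$. It acts on $(\omega_I,\omega_J,\omega_K)$ with the signs in the table.

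Let $G=\langle a,b\rangle\cong\mathbb Z/6$. We record three facts.

- The group $G$ preserves $I$, $\omega$, $\Omega$, and the surface $W$ with its orientation.
- The involution $\iota$ preserves $I$, $\omega$ and $\Omega$, and commutes with $G$.
- The image $\iota(W)=W_{(0,t)}$ is disjoint from $W$.

The map $\kappa$ is used only in the next lemma. Let $\mathrm{SU}(2)\subset\mathrm{SL}(V)$ be the group of linear isometries of $V$ that preserve all three Kähler forms. It acts irreducibly on $(T,J)$.

**Lemma 3.4.** *The Ricci-flat metric $\langle\cdot,\cdot\rangle$ at $p$ is $\mathrm{SU}(2)$-invariant, and $\kappa$ acts on $T$ as $\pm K$.*

*Proof.* On $V$ the map $\kappa$ commutes with $\mathrm{SU}(2)$ and has square $-1$. The same holds on $T$, by Lemma 3.2. On $T$ it is also an isometry that commutes with $K$ and anticommutes with $I$ and $J$. So $B=-K\kappa$ is an isometry that commutes with $J$ and satisfies $B^2=1$. In particular $B$ is self-adjoint. Now
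$$\langle u,Bv\rangle=\langle Ku,\kappa v\rangle=\omega_K(u,\kappa v).$$
The right side is $\mathrm{SU}(2)$-invariant, since $\omega_K=\operatorname{Re}\sigma_p$. The left side is nondegenerate, symmetric and $J$-invariant. By Schur's lemma this form is definite. Hence $B=\pm1$, and both assertions follow. ∎

### 3.4 Harmonic functions on the tangent cone

Two Lie algebras act on $T$ preserving $\omega_p$. One is $\mathfrak{su}(4)$, which preserves $(I,\omega_p,\Omega_p)$. The other is $\mathfrak{sp}(4,\mathbb C)$, which preserves $(J,\sigma_p)$. Both are normalized by $G$.

Write $q_\xi$ for the quadratic Hamiltonian of a linear symplectic vector field $\xi$, and $\ell_x$ for the linear Hamiltonian of translation by $x\in T$. A superscript $G$ denotes invariants. We fix the weight $\mu=2.1$.

**Lemma 3.5.** *The homogeneous harmonic functions on $C\setminus\{0\}$ with degree in $(-2,\mu]$ have degree $0$, $\sqrt{11/3}-1$, $1$ or $2$. The $G$-invariant ones are:*

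- *in degree $0$, the constants;*
- *in degree $\sqrt{11/3}-1$, only zero;*
- *in degree $1$, the functions $\ell_x|_C$ with $x\in T^G$;*
- *in degree $2$, the functions $(q_\xi+q_\eta)|_C$ with $\xi\in\mathfrak{su}(4)^G$ and $\eta\in\mathfrak{sp}(4,\mathbb C)^G$.*

*Proof.* A homogeneous function of degree $\nu$ is harmonic exactly when it restricts to an eigenfunction on the link $\Sigma$ with eigenvalue $\nu(\nu+2)$.

The link is the unit circle bundle of $\mathcal O(-1)|_Z$, with geodesic fibres of length $2\pi$. By Lemma 3.4 the curve $Z$ is a round sphere. Its area is $3\pi$, so its curvature is $4/3$. On functions of weight $k\in\mathbb Z$ for the circle action, the Laplacian is $k^2$ plus the connection Laplacian of the homogeneous line bundle of degree $3k$ over $Z$.

On the unit sphere, that connection Laplacian has eigenvalues $l(l+1)+\frac32|k|(2l+1)$ for $l\ge0$. The eigenspaces are the irreducible representations of $\mathrm{SU}(2)$ of dimension $3|k|+2l+1$. So the eigenvalues of $\Sigma$ are
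$$k^2+2|k|(2l+1)+\tfrac43l(l+1).$$
Those not exceeding $\mu(\mu+2)=8.61$ are listed below. The next is $29/3$.

| $(k,l)$ | $(0,0)$ | $(0,1)$ | $(\pm1,0)$ | $(0,2)$ | $(\pm2,0)$ |
|---|---|---|---|---|---|
| Eigenvalue | $0$ | $8/3$ | $3$ | $8$ | $8$ |
| Multiplicity | $1$ | $3$ | $8$ | $5$ | $14$ |

The eigenspace $(0,1)$ consists of the first spherical harmonics on $Z=\mathbb P(V)$. The map $a$ acts on this sphere as a rotation of order three. The map $b$ is an antilinear involution of $V$, so it acts as a reflection. Since it commutes with $a$, it reverses the axis of $a$. Hence no nonzero first spherical harmonic is $G$-invariant.

The eigenspace $(\pm1,0)$ consists of the real linear functions on $T$. The eigenspace $(\pm2,0)$ consists of real parts of holomorphic sections of $\mathcal O(2)|_Z$. These sections all extend to $J$-holomorphic quadratics on $T$, and the real parts of such quadratics are the Hamiltonians of $\mathfrak{sp}(4,\mathbb C)$.

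For $(0,2)$, take unitary $J$-complex coordinates $w_0,\dots,w_3$ on $T$ of weights $3,1,-1,-3$, and put
$$q=|w_0|^2-|w_1|^2-|w_2|^2+|w_3|^2 .$$
By Lemma 3.4, $K$ exchanges opposite weight spaces. So $q$ is invariant under $J$ and $K$, and hence under $I$. It is also trace-free. It is therefore the Hamiltonian of an element of $\mathfrak{su}(4)$, and is harmonic on $C$ ([Fu]; see [HP, §2.6]). It has circle weight $0$, and is nonzero on the highest weight vector, which lies in $C$. Its $\mathrm{SU}(2)$-translates are again Hamiltonians of $\mathfrak{su}(4)$, and they span the irreducible eigenspace $(0,2)$.

Thus the $G$-equivariant maps $x\mapsto\ell_x|_C$ and $(\xi,\eta)\mapsto(q_\xi+q_\eta)|_C$ are onto in degrees $1$ and $2$. By averaging they are onto on invariants. ∎

## 4 Equivariant deformations of the conifold

We keep the notation of Sections 3.3 and 3.4. By Lemma 3.5, every invariant harmonic function that could obstruct a deformation of $W$ comes from moving the vertex or moving the cone through SL cones. We now use this to prove that $W$ persists.

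### 4.1 The Laplacian on weighted spaces

Put $W'=W\setminus\{p\}$. In a chart in which $W=C$, the induced metric on $W'$ differs from the cone metric by $O(r)$, with the corresponding bounds on all derivatives.

Let $\mathcal C^k_\nu$ be the space of locally $C^{k,1/2}$ functions $u$ on $W'$ such that $\rho^{-\nu}u(\rho\,\cdot)$ is bounded in $C^{k,1/2}(C\cap\{1\le r\le2\})$ as $\rho\to0$. It is a Banach space with the usual weighted norm. Let $\chi$ be a radial cutoff function, supported in the chart and equal to 1 near $p$.

We use two standard facts about the Laplacian on a compact connected 4-manifold with a conical point. See [LM] and [J1], and [Ma] for Hölder spaces.

**(L1)** If $-2<\nu<0$, the image of $\Delta:\mathcal C^2_\nu\to\mathcal C^0_{\nu-2}$ consists of the functions with integral zero.

**(L2)** Suppose that $\nu<\nu'\le\nu+1$, and that neither is the degree of a homogeneous harmonic function on $C\setminus\{0\}$. If $v\in\mathcal C^2_\nu$ and $\Delta v\in\mathcal C^0_{\nu'-2}$, then there is a unique sum $w$ of homogeneous harmonic functions with degrees in $(\nu,\nu')$ such that $v-\chi w\in\mathcal C^2_{\nu'}$.

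The condition $\nu'\le\nu+1$ allows the $O(r)$ error in the metric to be absorbed into $\Delta v$. If $v$ is $G$-invariant then so is $w$, by uniqueness.

### 4.2 Persistence of the singularity

**Proposition 4.1.** *Let $U_0$ be a $G$-invariant neighbourhood of $W$ in $X$. For $\varepsilon\ge0$, let $\Omega_\varepsilon$ be a $G$-invariant holomorphic volume form for a complex structure on $U_0$ compatible with $\omega$. Suppose that $\Omega_\varepsilon\to\Omega_0=\Omega$ smoothly as $\varepsilon\to0$, and that $\int_W\operatorname{Im}\Omega_\varepsilon=0$.*

*Then for small $\varepsilon$ there is a conifold in $U_0$, homeomorphic and homologous to $W$, on which*
$$\omega=0,\qquad\operatorname{Im}\Omega_\varepsilon=0,\qquad\operatorname{Re}\Omega_\varepsilon>0 .$$
*It has one singular point. In a suitable frame at that point, its cone is the cone over a Legendrian twisted cubic.*

*Proof.* **Step 1: coordinates.** We first turn the chart of Lemma 3.2 into an equivariant Darboux chart in which $W$ is still $C$. Both $\omega$ and the constant form $\omega_p$ vanish on $C$. The radial primitive of $\omega-\omega_p$ is $G$-invariant and is $O(r^2)$. It restricts to zero on $C$, because $C$ is a cone. Since $C$ is Lagrangian for all the forms $\omega_p+s(\omega-\omega_p)$, the Moser vector field is tangent to $C$. Its flow gives the required chart, with the same derivative at $p$.

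Next choose a $G$-invariant metric compatible with $\omega$ and constant near $p$ in this chart. Apply the usual proof of the Lagrangian neighbourhood theorem, using the normal exponential map and the fibrewise radial primitive. We obtain a symplectic embedding $\Phi$ into $U_0\setminus\{p\}$ of a neighbourhood of the zero section of $T^*W'$, of width comparable to $r$. It is the inclusion on the zero section. Every step is canonical, so $\Phi$ commutes with $G$, and near $p$ it commutes with dilations. Compare [J1, §4].

**Step 2: moving the vertex and the cone.** For small $\varepsilon$ and small $x\in T^G$, there is a unique positive symmetric symplectic map of $T$ taking $I_p$ to the complex structure of $\Omega_\varepsilon$ at $x$. Compose it with a small unitary scalar to obtain a linear symplectic map $Q_\varepsilon(x)$ with
$$Q_\varepsilon(x)^*(\Omega_\varepsilon)_x\in\mathbb R_{>0}\,\Omega_p .$$
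This map commutes with $G$ and depends smoothly on $x$. We have $Q_0(0)=1$, and $Q_\varepsilon\to Q_0$ smoothly.

Let $\mathcal E=T^G\oplus\mathfrak{su}(4)^G\oplus\mathfrak{sp}(4,\mathbb C)^G$. For small $e=(x,\xi,\eta)\in\mathcal E$, define an affine symplectic map
$$\psi_{\varepsilon,e}(v)=x+Q_\varepsilon(x)\exp(\xi)\exp(\eta)v .$$
Its logarithm has a $G$-invariant Hamiltonian $H$ of degree at most two, with $H(0)=0$. Let $\Psi_{\varepsilon,e}$ be the time-one flow of $\chi H$. It is an equivariant symplectomorphism of $U_0$, equal to $\psi_{\varepsilon,e}$ on a fixed small ball. Put
$$\Theta_{\varepsilon,e}=\Psi_{\varepsilon,e}^*\operatorname{Im}\Omega_\varepsilon .$$
The cone $\exp(\eta)C$ is complex Lagrangian, so $\exp(\xi)\exp(\eta)C$ is SL for $\Omega_p$. Therefore:

$$\text{the constant form }\Theta_{\varepsilon,e}(0)\text{ vanishes on }C\text{, for all small }\varepsilon\text{ and }e. \tag{4.1}$$

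**Step 3: the equation.** For small $u\in(\mathcal C^2_\mu)^G$, define a function $F_\varepsilon(u,e)$ on $W'$ by
$$F_\varepsilon(u,e)\,\mathrm{vol}_W=(\Phi\circ du)^*\Theta_{\varepsilon,e}.$$
Let $\mathcal Y\subset(\mathcal C^0_{\mu-2})^G$ be the subspace of functions with integral zero. We claim that $F_\varepsilon$ is a $C^1$ map from a fixed neighbourhood of $0$ in $(\mathcal C^2_\mu)^G\oplus\mathcal E$ to $\mathcal Y$, and that $F_\varepsilon\to F_0$ in $C^1$.

Only the estimates near $p$ need comment. Rescale the annulus of radius $\rho$ to unit size. Then $u$ becomes $u_\rho=\rho^{-2}u(\rho\,\cdot)$, whose $C^{2,1/2}$ norm is $O(\rho^{\mu-2}\|u\|)$. The form $\Theta_{\varepsilon,e}$ becomes $\Theta_{\varepsilon,e}(0)+O(\rho)$, and the same expansion holds for its derivatives in $e$.

Since $\Phi$ commutes with dilations, the rescaled pullback is a fixed smooth function of $u_\rho$ and of the rescaled form, and is linear in the form. By (4.1) it vanishes when $u_\rho=0$ and the form is $\Theta_{\varepsilon,e}(0)$. As $0<\mu-2<1$, it follows that $F_\varepsilon$ and its first two derivatives are bounded with values in $\mathcal C^0_{\mu-2}$. The same estimates, applied to $\Theta_{\varepsilon,e}-\Theta_{0,e}$, give the convergence.

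Invariance under $G$ is clear. The integral of $F_\varepsilon(u,e)$ is the period of the closed form $\operatorname{Im}\Omega_\varepsilon$ on a cycle homologous to $W$, so it is zero. This proves the claim. Note that $F_0(0,0)=0$.

**Step 4: the linearization.** The derivative of $\Psi_{0,e}$ at $e=0$, in the direction $e=(x,\xi,\eta)$, is a Hamiltonian vector field. Its Hamiltonian restricts on $W'$ to
$$h_e=\chi\,(\ell_x+q'_x+q_\xi+q_\eta),$$
where $q'_x$ is the quadratic Hamiltonian of the derivative of $Q_0$ in the direction $x$. We choose signs so that, to first order, a Hamiltonian $H$ moves $W'$ to the graph of $d(H|_{W'})$. McLean's formula [Mc] then gives, up to an overall sign,
$$DF_0(0,0)(u,e)=\Delta(u+h_e).$$
In particular $\Delta h_e\in\mathcal Y$, by Step 3.

We show that this operator is onto. Let $f\in\mathcal Y$. By (L1) and averaging, $f=\Delta v$ for some $G$-invariant $v\in\mathcal C^2_{-1/2}$. We apply (L2) three times, using Lemma 3.5 at each stage.

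- Between the weights $-\frac12$ and $\frac12$, only a constant appears. Subtract it from $v$ on all of $W'$, so that $v\in\mathcal C^2_{1/2}$.
- Between $\frac12$ and $\frac32$ there is no invariant term of degree $\sqrt{11/3}-1$. Hence $v_1=v-h_{(x,0,0)}$ lies in $\mathcal C^2_{3/2}$ for some $x\in T^G$, and $\Delta v_1\in\mathcal Y$.
- Between $\frac32$ and $\mu$ only degree 2 appears. Hence $u=v_1-h_{(0,\xi,\eta)}$ lies in $\mathcal C^2_\mu$ for suitable invariant $\xi$ and $\eta$.

Thus $f=\Delta(u+h_{(x,\xi,\eta)})$, as required.

By the maximum principle $\Delta$ is injective on $\mathcal C^2_\mu$. So the kernel of $DF_0(0,0)$ is finite-dimensional, and the operator has a bounded right inverse.

**Step 5: conclusion.** The contraction mapping argument of the implicit function theorem now gives, for small $\varepsilon$, a solution of $F_\varepsilon(u,e)=0$ that tends to $(0,0)$ with $\varepsilon$. The equation for $u$ is elliptic. Schauder estimates on the rescaled annuli show that $u$ is smooth and that $\nabla^ku=O(r^{\mu-k})$ for all $k$.

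The set $\Psi_{\varepsilon,e}\big(\Phi(du(W'))\cup\{p\}\big)$ is Lagrangian, and $\operatorname{Im}\Omega_\varepsilon$ vanishes on it. The form $\operatorname{Re}\Omega_\varepsilon$ is positive on it, because its tangent planes are uniformly close to those of $W$. Its singular point is $x$, and in the frame $Q_\varepsilon(x)\exp(\xi)$ its cone is $\exp(\eta)C$. ∎

## 5 A Calabi–Yau fourfold with holonomy $\mathrm{SU}(4)$

### 5.1 The quotient and its metrics

Throughout this section $X$ has the complex structure $I$. The involution $\iota$ is holomorphic and reverses the holomorphic symplectic form $\omega_J+i\omega_K$. So at each fixed point both of its eigenspaces are Lagrangian, and its fixed set $F$ is a smooth complex surface.

The set $F$ is nonempty. It contains every triple of distinct points $(y_j,-t)$ with $y_1+y_2+y_3=0$. Define
$$Y=(\mathrm{Bl}_FX)/\iota .$$
This is the crepant resolution of $X/\iota$, whose singularities are of type $A_1$ along $F$. Let $E\subset Y$ be the exceptional divisor. The form $\Omega$ descends to a holomorphic volume form on $Y$, and $G$ acts on $Y$ preserving $\Omega$ and $E$.

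**Lemma 5.1.** *The fourfold $Y$ is projective and simply connected. For small $\varepsilon>0$ it has $G$-invariant Ricci-flat Kähler forms $\omega_\varepsilon$ with holonomy $\mathrm{SU}(4)$. On $Y\setminus E=(X\setminus F)/\iota$ they are cohomologous to $\omega$, and they converge to $\omega$ smoothly on compact sets as $\varepsilon\to0$.*

*Proof.* The Kähler class $[\omega]$ is a multiple of the class induced by $\omega^A_I$. So it is a positive multiple of an integral class, and $(X,I)$ is projective. Being $\iota$-invariant, $[\omega]$ comes from a multiple of an ample class on $X/\iota$. Let $\beta$ be the pullback of this class to $Y$. Then $\beta$ is nef and big, with null locus $E$.

For small $\varepsilon>0$, the class $\beta-\varepsilon[E]$ is Kähler and $G$-invariant. Let $\omega_\varepsilon$ be its Ricci-flat representative, which is $G$-invariant by uniqueness.

The blow-up of $X$ is simply connected and $\iota$ has fixed points on it, so $Y$ is simply connected. A holomorphic 2-form on $Y$ would give an $\iota$-invariant holomorphic 2-form on $X$, so $h^{2,0}(Y)=0$. The decomposition theorem [Be] shows that the holonomy of $\omega_\varepsilon$ is $\mathrm{SU}(4)$.

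For the convergence we use a theorem of Tosatti [To, Theorem 1.1]. On a projective Calabi–Yau manifold, suppose that a smooth path of ample classes tends to the class of a nef and big line bundle. Then the Ricci-flat metrics converge smoothly on compact sets away from the null locus. The limit is the pullback of the singular Ricci-flat metric, with continuous potentials, on the contracted variety.

After a fixed rescaling this applies to $\beta-\varepsilon[E]$, with contracted variety $X/\iota$. The singular Ricci-flat metric in a given class is unique [EGZ], so it is the orbifold metric $\omega$. ∎

The volume form normalized for $\omega_\varepsilon$ is a positive multiple of $\Omega$. This factor does not affect the SL condition.

### 5.2 The main theorem

Since $W\cap\iota(W)=\emptyset$, a neighbourhood of $W$ in $X$ embeds in $Y\setminus E$. Let $\alpha\in H_4(Y;\mathbb Z)$ be the class of the image of $W$.

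**Theorem 5.2.** *For all small $\varepsilon>0$, the compact simply connected Calabi–Yau fourfold $(Y,\omega_\varepsilon)$ has holonomy $\mathrm{SU}(4)$, and the following hold.*

1. *The class $\alpha$ is represented by an SL conifold $W^\varepsilon$ homeomorphic to $\mathbb P(1,1,3)$. It has exactly one singular point, modelled on the cone over a Legendrian twisted cubic.*
2. *We have $c_2(Y)\cdot\alpha=-1$. If $3\nmid k$, then $k\alpha$ is not represented by a Lagrangian immersion of a closed oriented manifold, for any symplectic form on $Y$.*
3. *The cycle $W^\varepsilon$ is not a limit, as a current, of closed oriented immersed Lagrangians, even for varying symplectic forms. In no neighbourhood of its singular point is it a limit of smooth SL submanifolds.*

*Proof.* Choose a $G$-invariant compact neighbourhood $U$ of $W$, with smooth boundary and disjoint from $\iota(U)$. Regard it as a subset of $Y\setminus E$.

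By Lemma 5.1, the form $\omega_\varepsilon-\omega$ is exact on $U$ and tends smoothly to zero. Hodge theory on $U$, followed by averaging, gives $G$-invariant primitives that tend smoothly to zero. On a smaller invariant neighbourhood $U_0$ of $W$, Moser's argument then gives equivariant embeddings $f_\varepsilon:U_0\to U$. They satisfy $f_\varepsilon^*\omega_\varepsilon=\omega$, are isotopic to the inclusion, and converge to it smoothly.

The forms $\Omega_\varepsilon=f_\varepsilon^*\Omega$ are cohomologous to $\Omega$, so $\int_W\operatorname{Im}\Omega_\varepsilon=0$. Proposition 4.1 therefore applies. Let $W^\varepsilon$ be the image under $f_\varepsilon$ of the resulting conifold. This proves (1).

Near $W$ the manifolds $X$ and $Y$ agree, so $c_2(Y)\cdot\alpha=-1$ by Theorem 3.3. Thus $p_1(Y)\cdot k\alpha=2k$. The class $p_1(Y)$ depends only on the smooth structure, so Lemma 3.1(1) proves (2).

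For (3), fix a closed form representing $p_1(Y)$. Its integral over $W^\varepsilon$ is $2$, while its integral over any closed immersed Lagrangian lies in $6\mathbb Z$. This proves the first assertion. The second is Theorem 2.6, since the tangent cone has $\delta=-2$. ∎

**Corollary 5.3.** *For every $n\ge4$ there is a compact Calabi–Yau $n$-fold with a homology class that contains an SL cycle but no Lagrangian immersion.*

*Proof.* Put $k=n-4$ and $\mathbb T=\mathbb R^k/\mathbb Z^k$. In the product of $Y$ with $\mathbb C^k/\mathbb Z[i]^k$, the cycle $W^\varepsilon\times\mathbb T$ is SL.

Suppose that a Lagrangian immersion $f$ of a closed manifold $L$ represents its class. Compose $f$ with the projection to $\mathbb T$ given by the real parts, and let $N\subset L$ be a regular fibre. Then $N$ is a closed oriented 4-manifold with trivial normal bundle in $L$, and its image in $Y$ represents $\alpha$. Since $f$ pulls back the ambient tangent bundle to $TL\oplus TL$, we get $2=p_1(Y)\cdot\alpha=6\operatorname{sign}N$. This is impossible. ∎

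**Remark 5.4.** In dimensions 2 and 3, every SL conifold has a Lagrangian desingularization that changes it only in small balls [HP, §6.2]. Its homology class therefore contains a Lagrangian immersion. So the dimension in Theorem 5.2 cannot be lowered.

**Remark 5.5.** Joyce's version of the Thomas–Yau programme [J4] anticipates that some singular Lagrangians must be admitted as objects of the Fukaya category. Theorem 5.2 shows that singular SL cycles can contribute new homology classes. Indeed, $\alpha$ lies outside the subgroup of $H_4(Y;\mathbb Z)$ generated by all immersed Lagrangians.

## Appendix A Relation to earlier work

### A.1 Other obstructions to smoothing

The closest earlier results are those of Haskins and Pacini [HP]. Their cone in $\mathbb C^6$ fails to be smoothable because its link does not bound, which cannot happen in $\mathbb C^4$. For a fixed four-dimensional filling they identify a cohomological obstruction to the Prescribed Boundary Problem [HP, §5.3]. Theorem 2.3 evaluates it for SL cones, and Proposition 2.4 shows that it can be nonzero for every filling.

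Joyce [J3, §10] found global obstructions to gluing in the smoothings of the Harvey–Lawson cone, a singularity that is locally smoothable. Ye [Ye] proved that products of Euclidean spaces with stable cones with connected links cannot be smoothed among *exact* SL currents. Theorem 2.6 needs neither stability nor exactness.

Liu [Li] used cobordism to construct nonsmoothable area-minimizing currents, for Riemannian metrics built for that purpose. Wolfson [Wo] found a class in a K3 surface that contains a smooth Lagrangian but no SL representative. Theorem 5.2 exhibits the reverse phenomenon.

### A.2 Signature defects and Lagrangian cobordism

The integer $\delta$ is a version of Hirzebruch's signature defect of a framed 3-manifold; see [KM]. Its residue modulo 3 is a Lagrangian cobordism invariant of the kind studied by Audin [Au]. The fact that the homology class of a smooth Lagrangian determines its Pontryagin numbers is classical, and is noted in the hyperkähler setting by Leung [Le]. What is new here is the realization of a nonzero residue by SL cones and by a compact SL cycle.

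### A.3 The ingredients of the compact example

The structure of $W$ is due to Briançon [Br]. Hassett and Tschinkel [HT] computed its intersection numbers, including $c_2(X)\cdot[W]=-1$.

The $\mathrm{SU}(2)$-invariant SL cone of Lemma 3.4 appears in Marshall's thesis [Ma]. Ohnita showed that it is unstable [O1], and that its nontrivial conical deformations come from the complex symplectic group [O2]. The spectral part of Lemma 3.5 rederives the information we need from those papers.

Calabi–Yau resolutions of quotients of hyperkähler fourfolds by antisymplectic involutions were studied by Camere, Garbagnati and Mongardi [CGM]. The analytic framework of Section 4, including the idea of letting the tangent cone vary, follows Joyce [J1, J2].
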